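\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{Lyapunov spectrum and stable manifolds of Dudley flows:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
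We give a short proof of Tardif's theorems on the Lyapunov spectrum and the stable manifolds of Dudley flows in the Poincar\'e group. Both are deduced from the law of large numbers for a single real L\'evy process.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Dudley processes. Poincar\'e group. Lyapunov exponents. Isotropic random products.

\tableofcontents

\section{Introduction}

The Lorentz-covariant Markov motions of special relativity go back to Dudley \cite{Dud66}. Their velocity is an isotropic process in the hyperbolic space $\Hyp^d$, possibly with jumps, and their position in Minkowski space-time $\R^{1,d}$ is the integral of the velocity. Dudley also showed that they escape in a random direction \cite{Dud73}. Franchi and Le Jan \cite{FLJ} carried the continuous case over to Lorentz manifolds. In flat space-time, the Poisson boundary of the diffusion consists of a random light-like hyperplane approached by the trajectory. This is due to Bailleul \cite{Bail}, and other proofs were given by Bailleul and Raugi \cite{BR} and by Angst and Tardif \cite{AT}.

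A Dudley process lifts to a L\'evy process $\tilde g_t$ in the Poincar\'e group $\tG$, and so defines a stochastic flow $\varphi_t(\tilde g)=\tilde g\,\tilde g_t$. Assuming only that the large jumps have a first moment (Assumption \ref{ass} below), Tardif \cite{Tar} established the two results that follow. The purpose of this note is to prove them more simply, in the same generality.

\begin{thms}[Lyapunov spectrum]
There are a constant $\alpha>0$ and random Lie subalgebras $V_\infty^-\subset V_\infty^0$ of $\Lie(\tG)$ with the following property. Almost surely, for every left invariant norm on the tangent bundle of $\tG$ and every $\tX\in\Lie(\tG)$,
\[
\lim_{t\to\infty}\frac1t\log\|d\varphi_t(\Id)(\tX)\|_{\varphi_t(\Id)}=
\begin{cases}
\alpha&\text{if }\tX\notin V_\infty^0,\\
0&\text{if }\tX\in V_\infty^0\setminus V_\infty^-,\\
-\alpha&\text{if }\tX\in V_\infty^-\setminus\{0\}.
\end{cases}
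\]
\end{thms}

\begin{thms}[Stable manifolds]
Let $\dist$ be the distance of a left invariant Riemannian metric on $\tG$, and put $\mathcal V_\infty^-:=\exp(V_\infty^-)$. Almost surely, for all $\tilde g\neq\tilde g'$ in $\tG$:
\begin{itemize}
\item $\frac1t\log\dist(\varphi_t(\tilde g),\varphi_t(\tilde g'))\to-\alpha$ when $\tilde g'\in\tilde g\,\mathcal V_\infty^-$;
\item $\liminf_{t\to\infty}\dist(\varphi_t(\tilde g),\varphi_t(\tilde g'))>0$ when $\tilde g'\notin\tilde g\,\mathcal V_\infty^-$.
\end{itemize}
\end{thms}

Section \ref{sec:proc} fixes the notation and states the standard facts we use. Section \ref{sec:asympt} contains the main point. If $u_t$ is the velocity, $q$ the Lorentz form and $\ell$ a fixed future light-like vector, then $\log q(u_t,\ell)$ is a real L\'evy process with mean drift $\alpha$. Reading the increments in the reverse order, we find a random $\ell_\infty$ for which $\log q(u_t,\ell_\infty)$ is distributed \emph{exactly} as the opposite of this process. The two laws of large numbers then control every coordinate of $\tilde g_t$. The theorems are deduced in Section \ref{sec:lyap}.

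The only earlier proof we know of is that of \cite{Tar}, which builds on \cite{Liao,BR}. It works in Iwasawa coordinates, obtains a maximal estimate on the group by a second It\^o computation, and uses it to prove that the nilpotent component converges exponentially fast. The identity in law above replaces these steps. For the stable manifolds, \cite{Tar} relies on explicit estimates for an $\Ad(SO(d))$-invariant metric and on a case analysis. We use instead the matrix logarithm and two conjugation invariants, so that any left invariant metric is allowed. No multiplicative ergodic theorem is invoked.

Several ingredients are borrowed. The factorization in Proposition \ref{prop:fact}, the way the exponents are read from it, and the use of $q$ as an invariant of translations come from \cite{Tar}. The link between such factorizations and Lyapunov exponents is due to Kaimanovich \cite{Kai}. That isotropy turns the logarithm of a norm into a sum of independent terms is a device of Cohen and Newman \cite{CN}. Constructing a limit direction by applying the whole product to a fixed vector is the backward iteration of Furstenberg \cite{Fur} and Letac \cite{Let}.

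\section{Dudley processes and the associated flow}\label{sec:proc}

\subsection{The Poincar\'e group as a matrix group}

Let $d\ge2$. We equip $\R^{1,d}$, with basis $e_0,\dots,e_d$, with the form $q(\xi,\eta)=\xi^0\eta^0-\vec\xi\cdot\vec\eta$, and write $q(\xi)=q(\xi,\xi)$ and $\Hyp^d=\{q(\xi)=1,\ \xi^0>0\}$. The \emph{future light-like vectors} are the positive multiples of
\[
\ell_\theta:=e_0+\theta,\qquad\theta\in\Sph\subset\Vect\{e_1,\dots,e_d\}.
\]
Let $G$ be the identity component of the orthogonal group of $q$, and $K\simeq SO(d)$ the stabilizer of $e_0$. The algebra $\Lie(G)$ is spanned by the $V_i=e_0e_i^\top+e_ie_0^\top$ and the $V_{ij}=e_ie_j^\top-e_je_i^\top$, with $i,j\ge1$. The boost $S(r,\theta)=\exp(r\sum_i\theta^iV_i)$ is a symmetric matrix with eigenvalues $e^r,1,e^{-r}$, and it sends $e_0$ to $\cosh(r)e_0+\sinh(r)\theta$. Every $g\in G$ has the form $S(r,\theta)k$ with $r\geq0$ and $k\in K$. For the Euclidean operator norm, this gives
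\begin{equation}\label{eq:norm}
(g^{-1}e_0)^0=(ge_0)^0=\cosh r,\qquad\|g^{-1}\|=\|g\|=e^r\le2(ge_0)^0 .
\end{equation}

The Poincar\'e group $\tG=G\ltimes\R^{1,d}$ and its Lie algebra are regarded as sets of square matrices of size $d+2$:
\[
(g,\xi)=\begin{pmatrix}g&\xi\\0&1\end{pmatrix}\in\tG,\qquad(X,x)=\begin{pmatrix}X&x\\0&0\end{pmatrix}\in\Lie(\tG).
\]
Then $\Ad(\tilde g)\tX=\tilde g\tX\tilde g^{-1}$, and $G$ is the subgroup of the $(g,0)$.

\subsection{The processes}

Let $\sigma\ge0$, and let $\nu$ be a measure on $(0,\infty)$ with $\int\min(1,r^2)\,\nu(dr)<\infty$. We exclude the case where both vanish, and we impose the moment condition of \cite{Tar}.

\begin{ass}\label{ass}
$\displaystyle\int_{r>1}r\,\nu(dr)<\infty$.
\end{ass}

Write $d\theta$ for the uniform probability on $\Sph$, $V_i^l$ for the left invariant vector field defined by $V_i$, and $\Delta_{r,\theta}f(g)=f(gS(r,\theta))-f(g)$. Let $g_t$ be the left L\'evy process in $G$, started at $\Id$, with generator
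\[
\frac{\sigma^2}2\sum_{i=1}^d(V_i^l)^2f+\int_0^\infty\Big(\int_{\Sph}\Delta_{r,\theta}f\,d\theta\Big)\nu(dr).
\]
(The usual compensating term is odd in $\theta$, so it disappears when $\theta$ is integrated first.) Thus $g_t$ is c\`adl\`ag, and its increments $g_s^{-1}g_t$ are independent and stationary. The Dudley process $(u_t,\xi_t)$, its lift and its flow are
\[
u_t=g_te_0,\qquad\xi_t=\int_0^tu_s\,ds,\qquad\tilde g_t=(g_t,\xi_t),\qquad\varphi_t(\tilde g)=\tilde g\,\tilde g_t .
\]
We use three standard facts.

\smallskip
\noindent\emph{Isotropy.} The generator determines the law of $g_t$ \cite{Hunt,Liao}, and it is invariant under conjugation by $K$. Hence $kg_tk^{-1}$ has the law of $g_t$ for each $k\in K$.

\smallskip
\noindent\emph{It\^o's formula} \cite{AK,Liao}. There are a Brownian motion $W$ in $\R^d$ and a Poisson measure $N$ with intensity $ds\,\nu(dr)\,d\theta$, whose compensated version is denoted by $\widetilde N$, such that for every smooth $f$
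\begin{align}\label{eq:ito}
f(g_t)=f(\Id)&+\sigma\sum_i\int_0^tV_i^lf(g_{s-})\,dW^i_s+\int_0^t\!\!\int_{r\le1}\Delta_{r,\theta}f(g_{s-})\,d\widetilde N+\int_0^t\!\!\int_{r>1}\Delta_{r,\theta}f(g_{s-})\,dN\notag\\
&+\int_0^t\Big[\frac{\sigma^2}2\sum_i(V_i^l)^2f(g_s)+\int_{r\le1}\Big(\int_{\Sph}\Delta_{r,\theta}f(g_s)\,d\theta\Big)\nu(dr)\Big]ds .
\end{align}

\noindent\emph{The law of large numbers} \cite[Theorem 36.5]{Sato}. If $B$ is a real L\'evy process with $\E|B_1|<\infty$, then $B_t/t\to\E B_1$ almost surely.

\section{Asymptotic behavior}\label{sec:asympt}

We follow the velocity first against a fixed light-like vector (Proposition \ref{prop:fixed}), then against a random one (Proposition \ref{prop:limit}). The passage to the whole process $\tilde g_t$ (Proposition \ref{prop:fact}) is deterministic.

\subsection{The velocity seen from a fixed direction}

Put
\[
B_t^\theta:=\log q(u_t,\ell_\theta)=\log\,(g_t^{-1}\ell_\theta)^0,\qquad B_t:=B_t^{e_1}.
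\]

\begin{lem}\label{lem:iso}
For every future light-like vector $\ell$, both $\log\dfrac{(g_t^{-1}\ell)^0}{\ell^0}$ and $\log\dfrac{(g_t\ell)^0}{\ell^0}$ have the law of $B_t$.
\end{lem}

\begin{proof}
We may take $\ell=\ell_\theta$. The two variables are then $\log q(g_te_0,\ell_\theta)$ and $\log q(g_t^{-1}e_0,\ell_\theta)$. By isotropy, the points $g_te_0$ and $g_t^{-1}e_0$ of $\Hyp^d$ have $K$-invariant laws, and by \eqref{eq:norm} they have the same time coordinate. Since $K$ is transitive on $\Sph$, these points have the same law, and the choice of $\theta$ is irrelevant.
\end{proof}

\begin{prop}\label{prop:fixed}
For each $\theta$, the process $B^\theta$ is a real L\'evy process with the same law as $B$. Almost surely $B_t^\theta/t\to\alpha$, where
\[
\alpha:=\frac{d-1}2\sigma^2+\int_0^\infty\kappa(r)\,\nu(dr)\in(0,\infty),\qquad\kappa(r):=\int_{\Sph}\log(\cosh r-\theta^1\sinh r)\,d\theta .
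\]
\end{prop}

\begin{proof}
For $s<t$,
\[
B_t^\theta-B_s^\theta=\log\frac{(h^{-1}\ell)^0}{\ell^0},\qquad\text{with }h=g_s^{-1}g_t,\quad\ell=g_s^{-1}\ell_\theta .
\]
Here $\ell$ is a function of the path up to time $s$, while $h$ is independent of that path and distributed as $g_{t-s}$. By Lemma \ref{lem:iso}, the increment is independent of the past and distributed as $B_{t-s}$. This proves the first assertion.

To find the mean, let $f(g)=\log q(ge_0,\ell_{e_1})$, so that $B_t=f(g_t)$. Writing $g^{-1}\ell_{e_1}=e^{f(g)}\ell_\omega$ with $\omega\in\Sph$, we have
\[
\Delta_{r,\theta}f(g)=\log(\cosh r-\omega\cdot\theta\,\sinh r).
\]
This quantity lies in $[-r,r]$, and its average over $\theta$ is $\kappa(r)$. Differentiating at $r=0$ gives $V_i^lf(g)=-\omega^i$ and $\sum_i(V_i^l)^2f(g)=\sum_i(1-(\omega^i)^2)=d-1$. Consequently the first two stochastic integrals in \eqref{eq:ito} are square integrable and centred. By Assumption \ref{ass} the third is integrable, with mean $t\int_{r>1}\kappa\,d\nu$. Hence $B_1$ is integrable with mean $\alpha$, and the law of large numbers applies. Finally, averaging over $\pm\theta$,
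\[
\kappa(r)=\frac12\int_{\Sph}\log\big(1+(1-(\theta^1)^2)\sinh^2r\big)\,d\theta>0\qquad(r>0),
\]
so that $\alpha>0$.
\end{proof}

\begin{rmq}
For $d=3$, the coordinate $\theta^1$ is uniform on $[-1,1]$ and $\kappa(r)=r\coth r-1$. The arXiv version of \cite{Tar} gives this expression for every $d$, but $\kappa$ does depend on the dimension: it equals $2\log\cosh(r/2)$ for $d=2$. The statements of the two theorems are not affected.
\end{rmq}

\subsection{The velocity seen from its limit direction}

\begin{prop}\label{prop:limit}
There is a random $\theta_\infty\in\Sph$ such that, with $\ell_\infty:=\ell_{\theta_\infty}$, the process $(\log q(u_t,\ell_\infty))_{t\ge0}$ has the law of $(-B_t)_{t\ge0}$. In particular, almost surely,
\[
\frac1t\log q(u_t,\ell_\infty)\longrightarrow-\alpha .
\]
\end{prop}

\begin{proof}
Fix $T>0$. Let $\theta_T\in\Sph$ be such that $\ell_{\theta_T}$ is proportional to $g_T\ell_{e_1}$, and put $L_t^T:=\log q(u_t,\ell_{\theta_T})=\log\,(g_t^{-1}\ell_{\theta_T})^0$. Then $L_0^T=0$, and for $s<t\le T$,
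\[
L_s^T-L_t^T=\log\frac{(h\ell)^0}{\ell^0},\qquad\text{with }h=g_s^{-1}g_t,\quad\ell=g_t^{-1}g_T\,\ell_{e_1}.
\]
This time $\ell$ is measurable with respect to the $\sigma$-field $\mathcal G_t$ generated by the increments of $g$ \emph{after} time $t$, and $h$ is independent of $\mathcal G_t$. By Lemma \ref{lem:iso}, $L_s^T-L_t^T$ is independent of $\mathcal G_t$ and distributed as $B_{t-s}$. It is also $\mathcal G_s$-measurable, so the increments of $L^T$ over consecutive intervals are independent. Therefore
\begin{equation}\label{eq:law}
(L_t^T)_{t\le T}\ \text{ has the law of }\ (-B_t)_{t\le T}.
\end{equation}

We now let $T$ tend to infinity. The vector $w_t:=\vec u_t/u_t^0$ has length less than $1$, and $u_t^0\ge1$. Thus for every $\theta\in\Sph$,
\begin{equation}\label{eq:angle}
|\theta-w_t|^2\le2(1-\theta\cdot w_t)\le2\,q(u_t,\ell_\theta).
\end{equation}
Together with \eqref{eq:law}, this gives for $\varepsilon>0$
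\[
\sup_{T\ge t}\ \Prob\big(|\theta_T-w_t|>\varepsilon\big)\le\Prob\big(2e^{-B_t}>\varepsilon^2\big)\underset{t\to\infty}{\longrightarrow}0 .
\]
So $\theta_T$ is Cauchy in probability; call its limit $\theta_\infty$. For each fixed $t$, $L_t^T$ tends in probability to $\log q(u_t,\ell_\infty)$. By \eqref{eq:law}, this last process has the finite-dimensional laws of $-B$. Both are c\`adl\`ag, so they have the same law.
\end{proof}

By \eqref{eq:angle}, $w_t\to\theta_\infty$ almost surely, so $\theta_\infty$ is the escape direction of the process. Moreover
\[
\lambda_\infty:=\lim_{t\to\infty}q(\xi_t,\ell_\infty)=\int_0^\infty q(u_s,\ell_\infty)\,ds
\]
is finite and positive, and has the law of $\int_0^\infty e^{-B_s}ds$. The position $\xi_t$ approaches the light-like hyperplane
\[
H_\infty:=\{\xi:\ q(\xi,\ell_\infty)=\lambda_\infty\}.
\]

\subsection{The process in the Poincar\'e group}

From now on we fix a trajectory along which $B_t^{\pm e_1}/t\to\alpha$ and $\frac1t\log q(u_t,\ell_\infty)\to-\alpha$. No further null set will be removed.

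Let $\tilde g_\infty=(g_\infty,p)$ be any element of $\tG$ which maps the hyperplane $\{\xi^0=\xi^1\}$ onto $H_\infty$. In other words,
\[
g_\infty\ell_{e_1}=c\,\ell_\infty\ \text{ for some }c>0,\qquad q(p,\ell_\infty)=\lambda_\infty .
\]
One may take $(k,\lambda_\infty e_0)$, where $k\in K$ sends $e_1$ to $\theta_\infty$. Finally put $a_t:=\exp(\alpha tV_1)$.

\begin{prop}\label{prop:fact}
We have $\tilde g_t=\tilde g_\infty\,a_t\,\tilde h_t$, where $\log\big(\|\tilde h_t\|\,\|\tilde h_t^{-1}\|\big)=o(t)$.
\end{prop}

\begin{proof}
For a locally bounded function $F$, write $\chi(F)=\limsup_{t\to\infty}\frac1t\log|F_t|$. A bound $\chi(F)\le b$ passes to $\int_0^tF_s\,ds$ if $b\ge0$, and to $\int_t^\infty F_s\,ds$ if $b<0$. We use the coordinates $x^\pm=x^0\pm x^1$ and $x^\perp=(x^2,\dots,x^d)$ on $\R^{1,d}$. In them $q(x)=x^+x^--|x^\perp|^2$, and $a_t^{-1}$ multiplies $x^+,x^\perp,x^-$ by $e^{-\alpha t},1,e^{\alpha t}$ respectively.

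Let $v_t=g_\infty^{-1}u_t$ and $\eta_t=g_\infty^{-1}(\xi_t-p)=\eta_0+\int_0^tv_s\,ds$. Since
\[
|u_t|\le2u_t^0=e^{B_t^{e_1}}+e^{B_t^{-e_1}},\qquad v_t^-=c\,q(u_t,\ell_\infty),\qquad|v_t^\perp|^2=v_t^+v_t^--1,
\]
we obtain in turn
\[
\chi(v^+)\le\alpha,\qquad\chi(v^-)\le-\alpha,\qquad\chi(v^\perp)\le0 .
\]
The same three bounds hold for $\eta$. For $\eta^+$ and $\eta^\perp$ we integrate from $0$ to $t$, and for $\eta^-$ we use
\[
\eta_t^-=c\,\big(q(\xi_t,\ell_\infty)-\lambda_\infty\big)=-\int_t^\infty v_s^-\,ds .
\]
Hence $\chi(a_t^{-1}v_t)\le0$ and $\chi(a_t^{-1}\eta_t)\le0$.

Now $\tilde h_t:=a_t^{-1}\tilde g_\infty^{-1}\tilde g_t=(h_t,a_t^{-1}\eta_t)$, where $h_t\in G$ satisfies $h_te_0=a_t^{-1}v_t$. By \eqref{eq:norm}, $\chi(h_t^{\pm1})\le0$. So $\chi\le0$ for $\tilde h_t$, and also for $\tilde h_t^{-1}=(h_t^{-1},-h_t^{-1}a_t^{-1}\eta_t)$. As $\|\tilde h_t\|\,\|\tilde h_t^{-1}\|\ge1$, the claim follows.
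\end{proof}

\section{Lyapunov exponents and stable manifolds}\label{sec:lyap}

\subsection{Lyapunov exponents}

For $i,j\ge2$ we have $[V_1,V_i]=V_{1i}$, $[V_1,V_{1i}]=V_i$ and $[V_1,V_{ij}]=0$. Also $[V_1,(0,x)]=(0,V_1x)$. Thus $\Lie(\tG)=\tU^-\oplus\tU^0\oplus\tU^+$, where $\mathrm{ad}(V_1)$ acts as $-1,0,1$ on the three summands:
\begin{align*}
\tU^\pm&=\Vect\{V_i\pm V_{1i}:\ i\ge2\}\times\R(e_0\pm e_1),\\
\tU^0&=\Vect\{V_1,\ V_{ij}:\ i,j\ge2\}\times\Vect\{e_2,\dots,e_d\}.
\end{align*}
Eigenvalues add under the bracket, so $\tU^+$ is abelian and $\tU^0\oplus\tU^+$ is a subalgebra. We can now specify the subalgebras announced in the introduction.

\begin{thm}\label{thm:lyap}
Put $V_\infty^-:=\Ad(\tilde g_\infty)\tU^+$ and $V_\infty^0:=\Ad(\tilde g_\infty)(\tU^0\oplus\tU^+)$. Then
\[
\frac1t\log\|d\varphi_t(\Id)(\tX)\|_{\varphi_t(\Id)}
\]
tends to $\alpha$ for $\tX\notin V_\infty^0$, to $0$ for $\tX\in V_\infty^0\setminus V_\infty^-$, and to $-\alpha$ for $\tX\in V_\infty^-\setminus\{0\}$.
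\end{thm}

\begin{proof}
Since $d\varphi_t(\Id)(\tX)=\tX\tilde g_t$ and the norm is left invariant, the quantity to study is $\|\Ad(\tilde g_t^{-1})\tX\|$. All norms on $\Lie(\tG)$ are equivalent, so we may use the operator norm. Decompose $\Ad(\tilde g_\infty^{-1})\tX=Z^-+Z^0+Z^+$ along the three eigenspaces. Then
\[
\Ad(\tilde g_t^{-1})\tX=\tilde h_t^{-1}\big(e^{\alpha t}Z^-+Z^0+e^{-\alpha t}Z^+\big)\tilde h_t .
\]
By Proposition \ref{prop:fact}, conjugation by $\tilde h_t$ changes the logarithm of the norm by $o(t)$. The limit is therefore $\alpha$, $0$ or $-\alpha$, according as the first nonzero term among $Z^-,Z^0,Z^+$ is $Z^-$, $Z^0$ or $Z^+$.
\end{proof}

The theorem characterizes $V_\infty^-$ and $V_\infty^0$ by growth rates. They are thus independent of the choice of $\tilde g_\infty$, and coincide with the subalgebras of \cite{Tar}. The three exponents $\alpha,0,-\alpha$ have multiplicities $d$, $1+d(d-1)/2$ and $d$.

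\subsection{Stable manifolds}

Recall that $\dist$ comes from an arbitrary left invariant Riemannian metric, and that $\mathcal V_\infty^-=\exp(V_\infty^-)$.

\begin{thm}\label{thm:stable}
Let $\tilde g\ne\tilde g'$ and $D_t:=\dist(\varphi_t(\tilde g),\varphi_t(\tilde g'))$. If $\tilde g'\in\tilde g\,\mathcal V_\infty^-$, then $\frac1t\log D_t\to-\alpha$. Otherwise $\liminf_{t\to\infty}D_t>0$.
\end{thm}

The exponent $0$ does not by itself exclude a slow convergence. This is the role of the next lemma.

\begin{lem}\label{lem:orbit}
If $Z\in\tU^0$ and $\Ad(\tilde b_n)Z\to0$ for some sequence $\tilde b_n\in\tG$, then $Z=0$.
\end{lem}

\begin{proof}
Write $Z=(X,x)$ and $\tilde b_n=(b_n,p_n)$. The linear parts $b_nXb_n^{-1}$ tend to $0$ and all have the characteristic polynomial of $X$, so $X$ is nilpotent. But $X$ is block diagonal, with a symmetric block on $\Vect\{e_0,e_1\}$ and an antisymmetric block on $\Vect\{e_2,\dots,e_d\}$. It is therefore diagonalizable over $\mathbb C$, and $X=0$. Now $\Ad(\tilde b_n)Z=(0,b_nx)$, whence $-|x|^2=q(x)=q(b_nx)\to0$, and $x=0$.
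\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $\gamma=\tilde g^{-1}\tilde g'$. By left invariance, $D_t=\dist(\Id,\tilde g_t^{-1}\gamma\tilde g_t)$.

Suppose that $\gamma=\exp Y$ with $Y\in V_\infty^-\setminus\{0\}$. Then $\tilde g_t^{-1}\gamma\tilde g_t=\exp(\Ad(\tilde g_t^{-1})Y)$, and $\Ad(\tilde g_t^{-1})Y$ tends to $0$ with exponent $-\alpha$ by Theorem \ref{thm:lyap}. Since $\exp$ is a local diffeomorphism at $0$, the ratio $\dist(\Id,\exp Z)/\|Z\|$ stays between two positive constants for small $Z\neq0$. This gives the first assertion.

For the second, suppose that $\gamma_n:=\tilde g_{t_n}^{-1}\gamma\tilde g_{t_n}\to\Id$ along some sequence $t_n\to\infty$. We must show that $\gamma\in\mathcal V_\infty^-$. For large $n$, the series $\log\gamma_n=-\sum_{m\ge1}(\Id-\gamma_n)^m/m$ converges to an element of $\Lie(\tG)$ whose exponential is $\gamma_n$, and $\log\gamma_n\to0$. Conjugating term by term, we see that the same series converges for $\gamma$. Its sum $Y$ satisfies
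\[
Y\in\Lie(\tG),\qquad\exp Y=\gamma,\qquad\Ad(\tilde g_{t_n}^{-1})Y=\log\gamma_n\longrightarrow0 .
\]
By Theorem \ref{thm:lyap}, $Y\in V_\infty^0$. So $Y=\Ad(\tilde g_\infty)Z+Y'$ with $Z\in\tU^0$ and $Y'\in V_\infty^-$. The same theorem gives $\Ad(\tilde g_{t_n}^{-1})Y'\to0$, and by subtraction $\Ad(\tilde g_{t_n}^{-1}\tilde g_\infty)Z\to0$. Lemma \ref{lem:orbit} yields $Z=0$. Hence $Y\in V_\infty^-$ and $\gamma\in\mathcal V_\infty^-$.
\end{proof}

\end{document}
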